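\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\def\BB{\mathbb{B}}\def\CC{\mathbb{C}}\def\EE{\mathbb{E}}\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}\def\RR{\mathbb{R}}\def\SS{\mathbb{S}}\def\XX{\mathbb{X}}
\def\ZZ{\mathbb{Z}}\def\sfD{\mathsf{D}}\def\sL{\mathscr{L}}\def\sH{\mathscr{H}}
\def\cQ{\mathcal{Q}}\def\cI{\mathcal{I}}\def\dint{\textup{d}}\def\SO{\textup{SO}}
\def\one{\mathbf{1}}

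\begin{document}

\title{\bfseries Berry-Esseen bounds under third moments and degenerate limit theory for geometric functionals\\ of Poisson cylinder processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Geometric functionals of the union of a stationary Poisson process of cylinders in $\RR^n$ with $m$-dimensional direction spaces are studied in a window dilated by $r$. Betken, Schulte and Th\"ale proved a Berry-Esseen bound of order $r^{-(n-m)/2}$, assuming fourth moments and a positive asymptotic variance constant. The same bound is obtained here under third moments, and the rate and the moment exponent are shown to be optimal. The proof rests on a general result: up to a numerical factor, the Wasserstein bound of Last, Peccati and Schulte for Poisson functionals also bounds the Kolmogorov distance. If all moments are finite, the variance assumption can be dropped, and the Kolmogorov distance is of order at most $r^{m+\varepsilon}/\sigma_r$, where $\sigma_r$ is the standard deviation. For intrinsic volumes of isotropic processes the factor $r^\varepsilon$ is removed and the order of the variance is found in all degenerate cases. The central limit theorem then fails precisely if the variance constant vanishes and either $m=n-1\geq 2$ or $m=n-2\geq 3$.
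\end{abstract}

\tableofcontents

\section{Introduction}

Many quantitative central limit theorems in stochastic geometry are derived from the second-order Poincar\'e inequalities of Last, Peccati and Schulte \cite{LPS}. These bound the distance between a Poisson functional and a Gaussian random variable by moments of its first two difference operators. The Wasserstein bound has three terms and reproduces the third moment condition of the classical Berry-Esseen theorem. The Kolmogorov bound has three more terms, which involve fourth moments. It was shortened and extended in \cite{LRPY,Tr,TY}, but in these works the optimal rate still requires fourth moments.

One model in which this gap is visible is the Poisson cylinder process. Its cylinders are sums of an $m$-dimensional flat and a compact base of dimension at most $d:=n-m$, so that it includes the Boolean model and Poisson processes of flats. Let $Z$ be the union of the cylinders and $W_r=rW$ a growing window. Heinrich and Spiess \cite{HS09,HS13} proved central limit theorems for the volume and the surface content of $Z\cap W_r$, with a rate for the volume under exponential moments. Betken, Schulte and Th\"ale \cite{BST} treated general geometric functionals $F_r=\varphi(Z\cap W_r)$, among them the intrinsic volumes. They obtained the rate $r^{-d/2}$ in the Kolmogorov distance under two hypotheses: the intrinsic volumes of the typical base have finite fourth moments, and $v:=\lim r^{-(n+m)}\sigma_r^2$ is positive, where $\sigma_r^2=\var(F_r)$. They also discovered that $v$ can vanish. Their results give neither the order of the variance nor a limit theorem in that case.

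This paper deals with both hypotheses. We first prove that the three terms of the Wasserstein bound in \cite{LPS} control the Kolmogorov distance for arbitrary Poisson functionals. For cylinder processes this gives the rate $r^{-d/2}$ under third moments, and no lower moment suffices. We then turn to the variance hypothesis. For $v>0$ the rate $r^{-d/2}$ is of the same order as $r^m/\sigma_r$, the ratio between the typical effect of one cylinder and the standard deviation. We show that this ratio continues to govern the normal approximation when $v=0$, up to a factor $r^\varepsilon$, for all geometric functionals and all direction distributions. Finally, we settle the degenerate case for the intrinsic volumes of isotropic processes, in all dimensions and for all convex windows. There are four variance regimes. In three of them the fluctuations are Gaussian. In the fourth one $\sigma_r$ is of order $r^m$ and the limit has a component in the second Wiener chaos. In particular, the hypothesis $v>0$ cannot simply be deleted from the central limit theorem.

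\bigskip

Section \ref{sec:Background} fixes the notation and recalls known facts, and Section \ref{sec:Main} states the results. They are proved in Sections \ref{sec:P1} -- \ref{sec:P3}. Statement numbers in \cite{BST} refer to the arXiv version.

\section{Background material}\label{sec:Background}

\subsection{Frequently used notation}

We write $\BB^k$ for the unit ball of $\RR^k$, and $\sL^k$ and $\sH^k$ for Lebesgue and Hausdorff measure. The space of $k$-flats in $\RR^n$ is $A(n,k)$. For a linear subspace $L$ we denote by $\Pi_L$ the orthogonal projection onto $L$ and by $Q_L$ a copy of the half-open cube $[0,1)^{\dim L}$ in $L$. The subspace determinant $[L,L']$ is the volume of the parallelepiped spanned by orthonormal bases of $L$ and $L'$; it vanishes if $L\cap L'\neq\{0\}$. Throughout, $N$ is standard Gaussian and
$$d_K(F,N):=\sup_{t\in\RR}|\PP(F\leq t)-\PP(N\leq t)|.$$
The letter $c$ stands for constants in $(0,\infty)$ that do not depend on $r$ and may change at each occurrence. We write $a_r\asymp b_r$ if $a_r/b_r$ is bounded away from $0$ and $\infty$ for large $r$.

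\subsection{Normal approximation of Poisson functionals}

Let $\eta$ be a Poisson process with $\sigma$-finite intensity measure $\mu$ on a Borel space $\XX$. For a functional $F=F(\eta)$ put $\sfD_xF:=F(\eta+\delta_x)-F(\eta)$, and let $\sfD^k_{x_1,\ldots,x_k}F$ be the iterated differences. The following facts can be found in \cite[Chapters 18 and 20]{LP}. A square integrable $F$ has the orthogonal expansion into multiple Wiener-It\^o integrals
\begin{equation}\label{eq:chaos}
F=\EE F+\sum_{k\geq1}\frac{1}{k!}I_k(\EE\sfD^kF),\qquad \var(F)=\sum_{k\geq 1}\frac1{k!}\int(\EE\sfD^kF)^2\,\dint\mu^k .
\end{equation}
The Poincar\'e inequality $\var(F)\leq\int\EE[(\sfD_xF)^2]\,\mu(\dint x)$ holds for all integrable $F$. For $s\in[0,1]$ let $\eta_s$ be obtained by keeping each point of $\eta$ with probability $s$ and adding an independent Poisson process with intensity measure $(1-s)\mu$. The pair $(\eta,\eta_s)$ is exchangeable. With $P_sF:=\EE[F(\eta_s)\,|\,\eta]$ one has $\sfD_yP_sF=sP_s\sfD_yF$, and
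\begin{equation}\label{eq:cov}
\cov(F,G)=\int_0^1\int\EE[\sfD_xF\,P_s\sfD_xG]\,\mu(\dint x)\,\dint s
\end{equation}
for square integrable $F,G$ with $\sfD F,\sfD G\in L^2(\PP\otimes\mu)$. By \cite[Theorem 1.1]{LPS}, the Wasserstein distance between such an $F$, standardised, and $N$ is at most $\alpha_1+\alpha_2+\alpha_3$, where
\begin{align*}
\alpha_1^2&:=4\int\big(\EE[(\sfD_{x_1}F)^2(\sfD_{x_2}F)^2]\big)^{1/2}\big(\EE[(\sfD^2_{x_1,y}F)^2(\sfD^2_{x_2,y}F)^2]\big)^{1/2}\,\mu^3(\dint(x_1,x_2,y)),\\
\alpha_2^2&:=\int\EE[(\sfD^2_{x_1,y}F)^2(\sfD^2_{x_2,y}F)^2]\,\mu^3(\dint(x_1,x_2,y)),\qquad
\alpha_3:=\int\EE|\sfD_xF|^3\,\mu(\dint x).
\end{align*}

\subsection{Cylinder processes and geometric functionals}

Fix $n\in\mathbb N$ and $m\in\{0,\ldots,n-1\}$, and put $d:=n-m$. Let $(\Theta,\Xi)$, with law $\QQ$, consist of a random rotation in $\SO_n$ and a random non-empty compact subset of $\RR^d$, the \textbf{typical base}. We always assume that $\EE\sL^d(\Xi+\BB^d)<\infty$. For $\gamma>0$ let $\eta$ be a Poisson process with intensity measure $\mu:=\gamma\sL^d\otimes\QQ$. A point $x=(w,\theta,X)$ represents the cylinder $C_x:=\theta((w+X)\times\RR^m)$ with axis $H_x:=\theta(\{w\}\times\RR^m)$. The \textbf{union set} is $Z:=\bigcup_{x\in\eta}C_x$. The process is \textbf{isotropic} if $\Theta$ is uniform on $\SO_n$ and independent of $\Xi$. Averaging $\mu$ over rotations shows that every rotation invariant Poisson cylinder process has such a representation.

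A \textbf{geometric functional} is a measurable, additive and translation invariant function $\varphi$ on the convex ring that is bounded on the compact convex subsets of $[0,1]^n$. The intrinsic volumes $V_0,\ldots,V_n$ are the main examples. Given a window $W$ we put $W_r:=rW$ and
$$
F_r:=\varphi(Z\cap W_r),\qquad\sigma_r^2:=\var(F_r),\qquad G_r:=\frac{F_r-\EE F_r}{\sigma_r},\qquad v:=\liminf_{r\to\infty}\frac{\sigma_r^2}{r^{n+m}} .
$$

\section{Main results}\label{sec:Main}

\subsection{A second-order Poincar\'e inequality for the Kolmogorov distance}

For a general Poisson functional $F$ we introduce
\begin{align*}
\beta_1^2&:=\sup_{s\in[0,1]}\int\EE\Big[\Big(\int|\sfD^2_{x,y}F(\eta)|\,|\sfD_xF(\eta_s)|\,\mu(\dint x)\Big)^2\Big]\mu(\dint y),\\
\beta_2^2&:=\sup_{s\in[0,1]}\int\EE\Big[\Big(\int|\sfD^2_{x,y}F(\eta)|\,|\sfD^2_{x,y}F(\eta_s)|\,\mu(\dint x)\Big)^2\Big]\mu(\dint y),\\
\beta_3&:=\sup_{s\in[0,1]}\int\EE\big[|\sfD_xF(\eta_s)|\,|\sfD_xF(\eta)|\min\{1,|\sfD_xF(\eta)|\}\big]\,\mu(\dint x).
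\end{align*}

\begin{theorem}[Kolmogorov bound for Poisson functionals]\label{thm:Poisson}
Let $F$ be a Poisson functional with $\EE F=0$, $\var(F)=1$ and $\sfD F\in L^2(\PP\otimes\mu)$. Then
$$d_K(F,N)\leq 36\beta_1+12\beta_2+10\beta_3\leq 18\alpha_1+12\alpha_2+10\alpha_3 .$$
\end{theorem}

To compare this with the literature, consider a compound Poisson sum of intensity $t$ whose summands have a finite third moment. Theorem \ref{thm:Poisson} gives the classical rate $t^{-1/2}$. The Kolmogorov bound of \cite{LPS} may be infinite here, and the $p$-Poincar\'e inequalities of Trauthwein \cite{Tr} give $t^{-1/3}$. Trauthwein and Yukich \cite{TY} simplify the bound of \cite{LPS} in the opposite direction: they dispense with $\alpha_3$, but keep three fourth moment terms.

Our proof combines Stein's method with a random kernel, as in Chen and Shao \cite{CS}, with a smoothing recursion in the style of Bolthausen \cite{Bo}. The new ingredient is a maximal Poincar\'e inequality, Lemma \ref{lem:max}. Its proof adapts the semigroup argument of Ivanisvili, van Handel and Volberg \cite{IHV} from the discrete cube to the Poisson space.

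\subsection{Central limit theorem for the volume}

For the volume neither the bases nor the window need to be convex.

\begin{theorem}[CLT for the volume]\label{thm:Volume}
Let $\varphi=\sL^n$ and let $W$ be a compact set with the origin in its interior. Suppose that $Y:=\sL^d(\Xi)$ satisfies $0<\EE Y^2<\infty$. Then there is a constant $C$ such that, for all large $r$,
\begin{equation}\label{eq:OF}
d_K(G_r,N)\leq C\,\EE\big[Y^2\min\{1,r^{-d/2}Y\}\big].
\end{equation}
\end{theorem}

The right-hand side tends to zero. It is $O(r^{-(p-2)d/2})$ if $\EE Y^p<\infty$ with $p\in(2,3]$, so the rate $r^{-d/2}$ holds under a third moment. This rate was proved under exponential moments in \cite{HS09} and under a fourth moment in \cite[Theorem 3.3]{BST}. The bound \eqref{eq:OF} has the form known for sums of independent random variables, see \cite[Chapter 5]{Pe}.

\subsection{Central limit theorems for geometric functionals}

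Now let $\Xi$ be convex, let $W$ be a convex body with interior points, and put
$$Y:=\sL^d(\Xi+\sqrt n\,\BB^d).$$
By Steiner's formula, $\EE Y^p<\infty$ if and only if $\EE V_j(\Xi)^p<\infty$ for all $j\in\{1,\ldots,d\}$.

\begin{theorem}[CLT for geometric functionals]\label{thm:Geometric}
Let $\varphi$ be a geometric functional.
\begin{itemize}
\item[(i)] If $\EE Y^2<\infty$ and $v>0$, then \eqref{eq:OF} holds for all large $r$. In particular, $d_K(G_r,N)\leq Cr^{-d/2}$ if $\EE V_j(\Xi)^3<\infty$ for all $j\in\{1,\ldots,d\}$.
\item[(ii)] Suppose that all moments of $Y$ are finite. For every $\varepsilon>0$ there is a constant $C$ such that
$$d_K(G_r,N)\leq C\,\frac{r^{m+\varepsilon}}{\sigma_r}\qquad\text{for all $r\geq1$ with $\sigma_r>0$.}$$
\end{itemize}
\end{theorem}

Part (i) improves \cite[Theorem 3.5]{BST}, which needs fourth moments for the Kolmogorov distance and gives no rate under fewer than three moments. For the Boolean model ($m=0$) the rate was obtained for the Wasserstein distance under third moments in \cite{HLS} and for the Kolmogorov distance under fourth moments in \cite{SY}. Part (ii) makes no assumption on $v$. It yields asymptotic normality whenever $\sigma_r^2\geq r^{2m+\delta}$ for some $\delta>0$, and Theorem \ref{thm:Iso} will show that the exponent $2m$ cannot be lowered. The next result shows that the rate and the moment exponent in (i) are optimal.

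\begin{proposition}\label{prop:Sharp}
Fix $n$ and $m$.
\begin{itemize}
\item[(i)] There is an example with deterministic base and $v>0$ in which $d_K(G_r,N)\asymp r^{-d/2}$.
\item[(ii)] Let $p\in(2,3)$, $\varphi=V_n$ and $W=\BB^n$. Let $\Xi$ be a centred ball with $\PP(\sL^d(\Xi)>t)=t^{-p}$ for $t\geq1$. Then $d_K(G_r,N)\geq c\,r^{-(p-2)d/2}(\log r)^{-p}$ for large $r$.
\end{itemize}
\end{proposition}

\subsection{Variance asymptotics and limit laws for intrinsic volumes}\label{subsec:Iso}

Let $m\geq1$ and $\varphi=V_i$ with $i\in\{0,\ldots,n\}$, and let the process be isotropic. For a compact convex set $K$, and for a cylinder $C$ with direction space $E$ (of any dimension) and compact convex base $X\subset E^\perp$, define
$$\chi(K):=V_i(K)-\EE V_i(Z\cap K),\qquad\psi(C):=\chi(X+Q_E),$$
where $\chi$ is extended to half-open sets by additivity. By \cite[Theorem 3.10]{BST}, $v$ is a limit, and
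\begin{equation}\label{eq:deg}
v=0\quad\Longleftrightarrow\quad\psi(C_x)=0\ \text{ for $\mu$-almost all $x$}.
\end{equation}
We write $\cI_k$ for multiple integrals with respect to a Gaussian white noise with control measure $\mu$.

\begin{theorem}\label{thm:Iso}
In this set-up assume that $\EE V_d(\Xi)>0$ and that all moments of $Y$ are finite. Let $W$ be any convex body with interior points.
\begin{itemize}
\item[(i)] Whether or not $v$ is positive, $d_K(G_r,N)\leq C\,r^m/\sigma_r$ for all large $r$.
\item[(ii)] If $v=0$, then $\sigma_r^2\asymp\tau_r$, where $\tau_r$ and the resulting bound in (i) are as follows:
$$
\begin{array}{c|c|c}
\text{dimensions}&\tau_r&r^m/\sqrt{\tau_r}\\\hline
m\geq3,\ d\geq3&r^{n+m-2}&r^{-(d-2)/2}\\
m\leq2,\ m<d&r^n&r^{-(d-m)/2}\\
m=d\leq2&r^n\log r&(\log r)^{-1/2}\\
d\leq2,\ m>d&r^{2m}&1
\end{array}
$$
\item[(iii)] If $v=0$, $d\leq2$ and $m>d$, then
$$r^{-m}(F_r-\EE F_r)\overset{d}{\longrightarrow}\one\{d=2\}\,\cI_1(g_1)-\tfrac12\cI_2(g_2),$$
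and the variances converge as well. Here $g_1$ is given by \eqref{eq:g1}, and
$$g_2(x_1,x_2):=\psi(C_{x_1}\cap C_{x_2})\,\sL^{n-2d}(H_{x_1}\cap H_{x_2}\cap W).$$
The limit is not Gaussian.
\end{itemize}
Consequently, $G_r$ converges in distribution to $N$ if and only if $\sigma_r/r^m\to\infty$.
\end{theorem}

The degenerate case occurs for every shape of the base and every intrinsic volume except $V_n$.

\begin{proposition}\label{prop:Exist}
Let $\Xi$ be a deterministic convex body with interior points and let $i\leq n-1$. Then $v=0$ if and only if $\gamma$ is a critical point of the density $\lim_{r\to\infty}\EE F_r/V_n(W_r)$, regarded as a function of the intensity. At least one critical point $\gamma>0$ exists.
\end{proposition}

For the surface area ($i=n-1$) the critical intensity is $\gamma=1/V_d(\Xi)$, in agreement with \cite[Example 3.17]{BST}. At this intensity the variance is of order $r^2\log r$ for strips in the plane and of order $r^3$ for fibres in $\RR^3$, with Gaussian limits. For slabs in $\RR^3$ it is of order $r^4$, with a non-Gaussian limit.

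The picture resembles that for functionals of long-range dependent Gaussian fields \cite{BM,DM,Ta}, and the logarithmic case recalls Berry's cancellation for nodal lines \cite{Be}. A second chaos limit for a signed functional of random hyperplane arrangements appears in \cite{Ne}. In our setting the main difficulty is to exclude further cancellations, in particular in the boundary term responsible for the order $r^{n+m-2}$.

\begin{remark}
We do not know whether $r^\varepsilon$ can be removed from Theorem \ref{thm:Geometric} (ii) for all geometric functionals and direction distributions. We also do not claim that the rates in the first three lines of the table are optimal.
\end{remark}

\section{Proofs I: The second-order Poincar\'e inequality}\label{sec:P1}

\subsection{Preparations}

The point of the following inequality is that its constant does not depend on $k$.

\begin{lemma}\label{lem:max}
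Let $M_1,\ldots,M_k$ be integrable Poisson functionals. Put $M_0:=0$ and $b(y):=\sum_{i=1}^k|\sfD_yM_i-\sfD_yM_{i-1}|$. Then
$$\EE\max_{i\leq k}|M_i-\EE M_i|\leq4\Big(\int\EE[b(y)^2]\,\mu(\dint y)\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Then $\sfD M_i\in L^2(\PP\otimes\mu)$, and $M_i$ is square integrable by the Poincar\'e inequality. The left-hand side equals $\sum_i\cov(M_i,\xi_i)$ for suitable functionals $\xi_i$ with $\sum_i|\xi_i|\leq1$. Conditioning the $\xi_i$ on $\eta|_B$ preserves this constraint. By martingale convergence as $B\uparrow\XX$, it suffices to bound the sum when the $\xi_i$ depend only on $\eta|_B$, where $\mu(B)<\infty$.

Put $u_i(y):=\sfD_yM_i(\eta)$. For $s<1$ let $\zeta$ be the independent Poisson process added in the construction of $\eta_s$, and let $\hat\zeta:=\zeta-(1-s)\mu$. Mecke's formula for $\zeta$ gives
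$$\EE\Big[\xi_i(\eta_s)\int_Bu_i\,\dint\hat\zeta\Big]=(1-s)\,\EE\int_Bu_i(y)\,\sfD_y\xi_i(\eta_s)\,\mu(\dint y).$$
Together with \eqref{eq:cov} this yields
\begin{equation}\label{eq:fresh}
\sum_i\cov(M_i,\xi_i)\leq\int_0^1\frac1{1-s}\,\EE\max_{i\leq k}\Big|\int_Bu_i\,\dint\hat\zeta\Big|\,\dint s .
\end{equation}
Now condition on $\eta$, which makes $u_i$ and $b$ deterministic. Give each point $y\in\zeta\cap B$ with $b(y)>0$ an independent mark, which equals $j$ with probability $|u_j(y)-u_{j-1}(y)|/b(y)$. A point $y$ with mark $j$ receives the weight $b(y)\operatorname{sgn}(u_j(y)-u_{j-1}(y))$. Let $N_i$ be the centred sum of the weights of the points with mark at most $i$. Then
$$\EE[N_i\,|\,\eta,\zeta]=\int_Bu_i\,\dint\hat\zeta,\qquad\EE[N_k^2\,|\,\eta]=(1-s)\int_Bb^2\,\dint\mu .$$
By the marking theorem, $(N_i)$ has independent increments given $\eta$. The inequalities of Jensen and Doob therefore bound the expectation in \eqref{eq:fresh} by $2\sqrt{1-s}\,(\int\EE b^2\,\dint\mu)^{1/2}$. Integrating over $s$ proves the claim.
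\end{proof}

\subsection{Proof of Theorem \ref{thm:Poisson}}

Expanding the squares and applying H\"older's inequality gives $2\beta_1\leq\alpha_1$, $\beta_2\leq\alpha_2$ and $\beta_3\leq\alpha_3$. For the main bound assume that $\beta_1,\beta_2<\infty$. Put $\delta:=d_K(F,N)$ and $\varepsilon:=4\beta_3\in(0,\infty)$.

Let $f_t$ be the bounded solution of $f_t'(w)-wf_t(w)=\one\{w\leq t\}-\PP(N\leq t)$. By \cite[Lemma 2.3]{CGS} we have $0<f_t\leq\sqrt{2\pi}/4$ and $|f_t'|\leq1$, and $w\mapsto wf_t(w)$ is increasing with oscillation at most one. Fix $z\in\RR$, and let $f$ and $\ell$ be the averages of $f_t$ and $\one_{(-\infty,t]}$ over $t\in[z,z+\varepsilon]$. Then
$$f'(w)=wf(w)+\ell(w)-\EE\ell(N),\qquad|f'|\leq1,$$
and $f'$ has total variation at most $2$. Every interval of length $\varepsilon$ contains $F$ with probability at most $\varepsilon/\sqrt{2\pi}+2\delta$. Hence $|\EE\ell(F+u)-\EE\ell(F)|\leq(1/\sqrt{2\pi}+2\delta/\varepsilon)|u|$. Moreover, $|(w+u)f(w+u)-wf(w)|\leq(|w|+\sqrt{2\pi}/4)|u|$. Since $\EE|F|\leq1$ and $|f'|\leq1$, we obtain
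\begin{equation}\label{eq:modulus}
|\EE f'(F+u)-\EE f'(F)|\leq(3+2\delta/\varepsilon)\min\{1,|u|\},\qquad u\in\RR .
\end{equation}

Define $U_x:=\int_0^1P_s\sfD_xF\,\dint s$ and
$$M(t):=\int\big(f(t+\sfD_xF)-f(t)\big)U_x\,\mu(\dint x),\qquad\bar M(t):=\EE M(t).$$
By \eqref{eq:cov}, $\EE[Ff(F)]=\EE M(F)$ and $\EE\int\sfD_xF\,U_x\,\mu(\dint x)=1$. The second identity implies that
$$\EE\bar M(F)-\EE f'(F)=\EE\int U_x\int_0^{\sfD_xF}\big(\EE f'(F+u)-\EE f'(F)\big)\,\dint u\,\mu(\dint x).$$
By \eqref{eq:modulus} this is at most $(3+2\delta/\varepsilon)\beta_3$ in absolute value. Therefore
\begin{equation}\label{eq:stein}
|\EE\ell(F)-\EE\ell(N)|\leq(3+2\delta/\varepsilon)\beta_3+\EE\sup_{t\in\RR}|M(t)-\bar M(t)| .
\end{equation}

To bound the supremum, write $a=\sfD_xF$ and $a'=a+\sfD^2_{x,y}F$. The operator $\sfD_y$ turns the integrand of $M(t)$ into
$$\big(f(t+a')-f(t+a)\big)(U_x+\sfD_yU_x)+\big(f(t+a)-f(t)\big)\sfD_yU_x .$$
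The supremum norm plus the total variation of $t\mapsto f(t+a')-f(t+a)$ is at most $3|a'-a|$. So for $t_1<\ldots<t_k$ and $M_i=M(t_i)$ the function $b$ in Lemma \ref{lem:max} satisfies
$$b(y)\leq3\int\Big(|\sfD^2_{x,y}F|\,|U_x|+|\sfD_xF|\,|\sfD_yU_x|+|\sfD^2_{x,y}F|\,|\sfD_yU_x|\Big)\mu(\dint x).$$
We have $\sfD_yU_x=\int_0^1sP_s\sfD^2_{x,y}F\,\dint s$. By the inequalities of Minkowski and Jensen and the exchangeability of $(\eta,\eta_s)$, the norm of $b$ in $L^2(\PP\otimes\mu)$ is at most $3(\beta_1+\frac12\beta_1+\frac12\beta_2)$. As $M$ and $\bar M$ are continuous, Lemma \ref{lem:max} and monotone convergence bound the last term in \eqref{eq:stein} by $18\beta_1+6\beta_2$.

Finally, $\delta\leq\sup_z|\EE\ell(F)-\EE\ell(N)|+\varepsilon/\sqrt{2\pi}$. With $\varepsilon=4\beta_3$ we arrive at
$$\delta\leq18\beta_1+6\beta_2+5\beta_3+\delta/2,$$
which is the assertion.\qed

\section{Proofs II: Berry-Esseen bounds for cylinder processes}\label{sec:P2}

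\subsection{Preparations}

Let $r\geq1$, and assume convexity until further notice. Write $A^+:=A+\sqrt n\,\BB^n$, and for $x=(w,\theta,X)$ put $Y_x:=\sL^d(X+\sqrt n\,\BB^d)\geq1$. Define
$$h(x_1,\ldots,x_k):=\sL^n(C_{x_1}^+\cap\ldots\cap C_{x_k}^+\cap W_r^+).$$
For $k=0$ this is $\sL^n(W_r^+)\leq cr^n$. By Fubini's theorem, for every measurable $g\geq0$,
\begin{equation}\label{eq:h}
h(x_1,\ldots,x_k)\leq cr^mY_{x_1},\qquad\int g(Y_y)\,h(x_1,\ldots,x_k,y)\,\mu(\dint y)=\gamma\,\EE[Yg(Y)]\,h(x_1,\ldots,x_k).
\end{equation}

For a lattice cube $Q\in\{z+[0,1]^n:z\in\ZZ^n\}$ let $[Q]$ be the set of cylinders hitting $Q$, so that $\mu([Q])\leq c$. Let $\cQ(x_1,\ldots,x_k)$ be the family of lattice cubes hitting $K:=C_{x_1}\cap\ldots\cap C_{x_k}\cap W_r$. It has at most $h(x_1,\ldots,x_k)$ members. By \cite[Remark 4.3 and Lemma 5.1]{BST},
\begin{equation}\label{eq:D}
\sfD^k_{x_1,\ldots,x_k}F_r=(-1)^{k-1}\big(\varphi(K)-\varphi(Z\cap K)\big),\qquad|\sfD^k_{x_1,\ldots,x_k}F_r|\leq c\sum_{Q\in\cQ(x_1,\ldots,x_k)}2^{\eta([Q])},
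\end{equation}
with $c$ independent of $k$. Both relations follow from additivity and hold for every locally finite configuration. In particular, for each $p<\infty$,
\begin{equation}\label{eq:Dp}
\|\sfD^k_{x_1,\ldots,x_k}F_r\|_p\leq c_p\,h(x_1,\ldots,x_k).
\end{equation}
Let $\sigma_{r,k}^2$ be the $k$th summand of $\sigma_r^2$ in \eqref{eq:chaos}. If $\EE Y^2<\infty$, then \eqref{eq:h} and \eqref{eq:Dp} give
\begin{equation}\label{eq:tail}
\sigma_{r,k}^2\leq c^kr^{n+m}/k!.
\end{equation}

In the degenerate case the bound \eqref{eq:Dp} is too crude for $k=1$. For $k\in\{1,2\}$ we therefore put
\begin{gather*}
A_s(x_1,\ldots,x_k)^2:=\sup_Q\EE\big[4^{\eta([Q])}\big(\sfD^k_{x_1,\ldots,x_k}F_r(\eta_s)\big)^2\big],\\
\Lambda_r:=\sup_{s\in[0,1]}\int Y_y\Big(A_s(y)^2+\int A_s(x,y)^2\,\mu(\dint x)\Big)\mu(\dint y).
\end{gather*}

\begin{lemma}\label{lem:Lambda}
If $\EE Y^2<\infty$ and $\sigma_r>0$, then $d_K(G_r,N)\leq c\,\dfrac{r^m}{\sigma_r}\Big(1+\dfrac{\Lambda_r}{\sigma_r^2}\Big)$.
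\end{lemma}

\begin{proof}
We estimate $\beta_1,\beta_2,\beta_3$ for $G_r$. By \eqref{eq:D} and Minkowski's inequality, the inner integral in $\beta_1$ has $L^2(\PP)$-norm at most $c\sigma_r^{-2}\int h(x,y)A_s(x)\,\mu(\dint x)$. The Cauchy-Schwarz inequality and \eqref{eq:h} give
$$\int\Big(\int h(x,y)A_s(x)\,\mu(\dint x)\Big)^2\mu(\dint y)\leq c\iint h(y)h(x,y)A_s(x)^2\,\mu(\dint x)\mu(\dint y)\leq cr^m\int hA_s^2\,\dint\mu .$$
For $\beta_2$ we use in the same way
$$\Big(\int h(x,y)A_s(x,y)\,\mu(\dint x)\Big)^2\leq cr^mh(y)\int A_s(x,y)^2\,\mu(\dint x).$$
Since $h(y)\leq cr^mY_y$, we get $\beta_1+\beta_2\leq cr^m\Lambda_r^{1/2}/\sigma_r^2$. Finally, \eqref{eq:D} yields $\EE|\sfD_xF_r|^3\leq c\,h(x)A_1(x)^2$, so that $\beta_3\leq\alpha_3\leq cr^m\Lambda_r/\sigma_r^3$. Theorem \ref{thm:Poisson} completes the proof.
\end{proof}

\begin{lemma}\label{lem:tilt}
One has $A_s(x,y)\leq c\,h(x,y)$ and $A_s(x)^2\leq c(\EE\sfD_xF_r)^2+c\int h(x,y)^2\,\mu(\dint y)$.
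\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:Dp} and H\"older's inequality. For the second one fix $B=[Q]$. Under the probability measure with density $4^{\eta(B)}e^{-3\mu(B)}$, the process $\eta$ is Poisson with intensity measure $\mu+3\mu|_B$. Thus $\eta_s$ has the original law of $\eta+\zeta$, where $\zeta$ is an independent Poisson process with intensity measure $3s\mu|_B$. Adding the points of $\zeta$ one at a time and using \eqref{eq:D}, we find that
$$|\sfD_xF_r(\eta+\zeta)-\sfD_xF_r(\eta)|\leq c\,2^{\zeta(B)}\int\sum_{Q'\in\cQ(x,y)}2^{\eta([Q'])}\,\zeta(\dint y).$$
The second moment of the right-hand side is at most $c\,\EE[4^{\zeta(B)}\zeta(B)\int h(x,y)^2\,\zeta(\dint y)]$. By Mecke's formula this is at most $c\int h(x,y)^2\,\mu(\dint y)$. The Poincar\'e inequality gives the same bound for $\var(\sfD_xF_r)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Volume} and Theorem \ref{thm:Geometric} (i)}

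For the volume we define $h$ and $Y_x$ without passing to parallel sets. Then \eqref{eq:h} and \eqref{eq:Dp} hold for arbitrary compact bases and windows by \cite[Proposition 4.1 and Corollary 4.4]{BST}, and $v>0$ by \cite[Lemma 1]{HS09}. So both statements can be proved together, with $\sigma_r^2\geq cr^{n+m}$ for large $r$.

By \eqref{eq:h} we have $\int h(x,y)h(x)\,\mu(\dint x)\leq cr^mh(y)$ and $\int h(y)^2\,\mu(\dint y)\leq cr^{n+m}$. Using $h(x,y)\leq h(x)$, \eqref{eq:Dp} with $p=4$ and Minkowski's inequality, we obtain for $G_r$ that
$$\beta_1+\beta_2\leq c\,\sigma_r^{-2}\,r^m\,r^{(n+m)/2}\leq cr^{-d/2}.$$
By the Cauchy-Schwarz inequality, \eqref{eq:Dp} and \eqref{eq:h},
$$\beta_3\leq c\,\sigma_r^{-2}\int h(x)^2\min\{1,h(x)/\sigma_r\}\,\mu(\dint x)\leq c\,\EE[Y^2\min\{1,r^{-d/2}Y\}].$$
The last expectation is at least $r^{-d/2}\,\EE[Y^2\min\{1,Y\}]$, so Theorem \ref{thm:Poisson} gives \eqref{eq:OF}.\qed

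\subsection{Proof of Theorem \ref{thm:Geometric} (ii)}

We may assume that $\sigma_r\geq1$, as the claim is trivial otherwise. Fix $t\in(0,1)$. H\"older's inequality and \eqref{eq:Dp} give
$$A_s(x_1,\ldots,x_k)^2\leq c\,\big(\EE[(\sfD^k_{x_1,\ldots,x_k}F_r)^2]\big)^{1-t}\,h(x_1,\ldots,x_k)^{2t}.$$
By \eqref{eq:chaos}, applied to $\sfD_xF_r$ and $\sfD^2_{x,y}F_r$,
$$\int\EE[(\sfD F_r)^2]\,\dint\mu+\int\EE[(\sfD^2F_r)^2]\,\dint\mu^2=\sum_{k\geq1}k^2\sigma_{r,k}^2 .$$
By \eqref{eq:h}, the integrals of $Y_y^{1/t}h(y)^2$ and $Y_y^{1/t}h(x,y)^2$ are at most $cr^{n+m}$. Two more applications of H\"older's inequality, together with \eqref{eq:tail}, yield
$$\Lambda_r\leq c\Big(\sum_kk^2\sigma_{r,k}^2\Big)^{1-t}r^{(n+m)t},\qquad\sum_kk^2\sigma_{r,k}^2\leq\sigma_r^{2(1-t)}\Big(\sum_kk^{2/t}\sigma_{r,k}^2\Big)^t\leq c\,\sigma_r^2\,r^{(n+m)t}.$$
Hence $\Lambda_r\leq c\,\sigma_r^2\,r^{2(n+m)t}$. For small $t$ the claim follows from Lemma \ref{lem:Lambda}.\qed

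\subsection{Proof of Proposition \ref{prop:Sharp}}

For (i) let $\Theta$ be the identity, $\Xi=\{0\}$, $W=[0,1]^n$ and $\varphi=V_m$. Then $r^{-m}F_r$ is Poisson distributed with mean $\gamma r^d$, so $G_r$ has an atom of size at least $cr^{-d/2}$.

For (ii) put $t_r:=r^{d/2}\log r$. Let $B$ be the set of $x=(w,\theta,X)$ with $\|w\|\leq r/4$ and $t_r\leq\sL^d(X)\leq2t_r$. Then $\mu(B)\asymp r^{-(p-2)d/2}(\log r)^{-p}\to0$. For $x\in B$ and large $r$ we have
$$h(x):=\sL^n(C_x\cap W_r)\geq cr^mt_r\geq c\,\sigma_r\log r .$$
The variable $\sfD_xF_r$ takes values in $[0,h(x)]$ and has mean $qh(x)$, where $q=e^{-\gamma\EE\sL^d(\Xi)}$. So it is at least $qh(x)/2$ with probability at least $q/2$. By Chebyshev's inequality, $\PP(F_r-\EE F_r\leq-qh(x)/4)\to0$ uniformly in $x\in B$. Hence, for some $c_0>0$ and large $r$, Mecke's formula gives
$$\PP(G_r\geq c_0\log r)\geq\int_B\PP\big(G_r(\eta+\delta_x)\geq c_0\log r,\ \eta(B)=0\big)\,\mu(\dint x)\geq\frac q4\,\mu(B).$$
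Since $\PP(N\geq c_0\log r)$ decays faster than any power of $r$, the proof is complete.\qed

\section{Proofs III: Intrinsic volumes of isotropic processes}\label{sec:P3}

In this section the assumptions of Theorem \ref{thm:Iso} are in force and $r\geq2$. We may assume that $0\in\Xi$. We write $C_x=H+X$, where $H=H_x$ has direction space $E$ and $X\subset E^\perp$ is the rotated base. Under $\mu$, the flat $H$ is governed by an invariant measure on $A(n,m)$. Given $H$, the law of $X$ depends only on $E$. Since $m\geq1$, this law is invariant under all orthogonal maps of $E^\perp$. Note that $\diam(X)\leq cY_x$. We put $rx:=(rH,X)$. By \eqref{eq:D},
\begin{equation}\label{eq:kernel}
\EE\sfD^k_{x_1,\ldots,x_k}F_r=(-1)^{k-1}\chi(C_{x_1}\cap\ldots\cap C_{x_k}\cap W_r).
\end{equation}

\subsection{Preparations}

Let $\phi$ be a geometric functional. Being additive, it extends linearly to the span of the indicator functions of compact convex sets. Let $H$ be a flat of any dimension with direction space $E$, and let $X\subset E^\perp$ and $K$ be compact and convex. Tiling $H$ by translates of $Q_E$ and averaging over the position of the tiling gives
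\begin{equation}\label{eq:tile}
\phi(K\cap(H+X))=\int_H\phi(K\cap(z+X+Q_E))\,\dint z .
\end{equation}
If $z$ is far from $\partial K$, the integrand equals $\phi(X+Q_E)\one\{z\in K\}$. For the cylinder $C=X+E$ we define
$$T_C\phi(K):=\int_{E^\perp}\phi(K\cap(w+C))\,\dint w,\qquad\langle\phi\rangle:=\lim_{r\to\infty}\frac{\phi(r\BB^n)}{V_n(r\BB^n)} .$$
The operators $T_C$ preserve the class of geometric functionals, and they commute. Part (iii) of the next lemma is a cylindrical version of Hadwiger's general integral geometric theorem \cite[Theorem 5.1.2]{SW}.

\begin{lemma}\label{lem:T}
\begin{itemize}
\item[(i)] $\langle T_C\phi\rangle=\phi(X+Q_E)$.
\item[(ii)] If $C_j=X_j+E_j$ and $E_1^\perp\cap E_2^\perp=\{0\}$, then $T_{C_1}T_{C_2}=[E_1^\perp,E_2^\perp]\,T_{C_1\cap C_2}$. If $E_1^\perp\cap E_2^\perp\neq\{0\}$, then $T_{E_1}T_{E_2}=0$.
\item[(iii)] Let $\dim E=m$, let $\vartheta$ be a uniform orthogonal map of $E^\perp$, and let $L_l$ be a uniform $l$-dimensional subspace of $E^\perp$. If $\phi$ is continuous on convex bodies, then
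$$\EE\,T_{\vartheta X+E}\,\phi=\sum_{l=0}^dV_{d-l}(X)\,\EE\,T_{L_l^\perp}\phi .$$
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:tile}, $T_C\phi(K)=\int_{\RR^n}\phi(K\cap(z+X+Q_E))\,\dint z$, which gives (i). For the first claim in (ii) substitute $w_j=\Pi_{E_j^\perp}z$ with $z\in E_1^\perp+E_2^\perp$; the Jacobian is $[E_1^\perp,E_2^\perp]$. In the second case almost all translates of $E_1$ and $E_2$ are disjoint.

For (iii) fix $K$. As a function of $X$, the left-hand side is a motion invariant valuation on the convex bodies in $E^\perp$. It is continuous by dominated convergence, since $K$ touches almost no translate of a given cylinder. By Hadwiger's theorem it is a linear combination of the $V_j(X)$. Because $V_j([0,1)^k)=\one\{j=k\}$, the coefficient of $V_{d-l}$ is found by inserting $X=[0,1)^{d-l}$. By the tiling argument it equals $\EE\,T_{L_l^\perp}\phi(K)$.
\end{proof}

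Put $p_l:=\EE V_{d-l}(\Xi)$ for $0\leq l\leq d$. These numbers are positive, and $p_d=1$. Let $T\phi(K):=\int\phi(K\cap C_x)\,\mu(\dint x)$, and let $\Gamma$ be the average of $T_{u^\perp}$ over $u\in\SS^{n-1}$. By Crofton's formula \cite[Theorem 5.1.1]{SW}, $\Gamma V_j$ is a positive multiple of $V_{j+1}$ for $j<n$, and $\Gamma V_n=0$. By Lemma \ref{lem:T} (ii), the average of $T_{L^\perp}$ over all $l$-dimensional subspaces $L$ is a positive multiple of $\Gamma^l$. Hence, by part (iii), on the span of the intrinsic volumes
$$T=R(\Gamma),\qquad R(t)=R_0+R_1t+\ldots+R_dt^d,$$
where $R_l$ is a positive multiple of $\gamma p_l$ and $R_0=\gamma p_0$. The inclusion-exclusion principle and Mecke's formula give
\begin{equation}\label{eq:chi}
\chi=e^{-T}V_i=:\sum_{j=0}^na_jV_j,\qquad a_j=0\ \text{ for }j<i,\qquad a_i=e^{-R_0}.
\end{equation}
In particular, $\chi$ is continuous and $\langle T_{L^\perp}\chi\rangle=a_{n-\dim L}$. Taking expectations over the bases, for fixed direction spaces, we obtain from Lemma \ref{lem:T} that
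\begin{align}
\EE\,\psi(X+E)&=\sum_{l=0}^dp_la_{n-l},\label{eq:mean1}\\
\EE\,T_{u^\perp}\chi(X+Q_E)=\EE\langle T_{X+E}T_{u^\perp}\chi\rangle&=\sum_{l=0}^dp_la_{n-1-l}\,\EE\|\Pi_{L_l^\perp}u\|=:\omega(E,u),\label{eq:omega}\\
[E_1^\perp,E_2^\perp]\,\EE\,\psi((X_1+E_1)\cap(X_2+E_2))&=\sum_{k,l=0}^dp_kp_la_{n-k-l}\,\EE[L_k,L_l']=:J(E_1,E_2).\label{eq:J}
\end{align}
In \eqref{eq:J} we assume $2d\leq n$, and $L_k\subset E_1^\perp$ and $L_l'\subset E_2^\perp$ are independent and uniform. The first equality there holds if $E_1^\perp\cap E_2^\perp=\{0\}$, while $J$ is defined and continuous for all pairs.

\begin{lemma}\label{lem:coeff}
One has $(a_m,\ldots,a_n)\neq0$, and $\sigma_r^2\geq cr^n$ for large $r$.
\end{lemma}

\begin{proof}
If $i\geq m$, the first claim follows from $a_i\neq0$. Otherwise $a_{m+1},\ldots,a_n$ are positive multiples of $d$ consecutive Taylor coefficients $e_k$ of $e^{-R(t)}$. These satisfy $ke_k=-\sum_{l=1}^dlR_le_{k-l}$. If $d$ consecutive ones vanished, then $e^{-R(t)}$ would be a polynomial, which is false.

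For fixed $l$, the coefficient of $t^l$ in $R(t)^k$ is $R_0^k$ times a polynomial in $k$ of degree exactly $l$. So \eqref{eq:chi} shows that $R_0^{-k}\langle T^k\chi\rangle$ is a polynomial in $k$ of degree $n-i$. Choose $k\geq1$ with $\langle T^k\chi\rangle\neq0$. The kernel \eqref{eq:kernel} is supported by a set of $\mu^k$-measure $T^kV_0(W_r)\leq cr^n$. By the Cauchy-Schwarz inequality, $\sigma_{r,k}^2\geq c\,r^{-n}(T^k\chi(W_r))^2\geq cr^n$ for large $r$.
\end{proof}

\begin{lemma}\label{lem:higher}
Let $\rho_r$ be $r^{2m}$, $r^n\log r$ or $r^n$ according as $m>d$, $m=d$ or $m<d$. Then
$$\iint Y_x\,h(x,y)^2\,\mu(\dint x)\mu(\dint y)+\sum_{k\geq2}\sigma_{r,k}^2\leq c\rho_r .$$
If $m>d$, then $\sum_{k\geq3}\sigma_{r,k}^2=o(r^{2m})$.
\end{lemma}

\begin{proof}
If $z,z'\in C_x^+$, then $\|\Pi_{E^\perp}(z-z')\|\leq cY_x$. For uniform $E$ this has probability at most $c(Y_x/\|z-z'\|)^d$. Hence
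$$\int Y_x\one\{z,z'\in C_x^+\}\,\mu(\dint x)\leq c(1+\|z-z'\|)^{-d},$$
and by Fubini's theorem
$$\int Y_{x_1}h(x_1,\ldots,x_k)^2\,\dint\mu^k\leq c^k\int_{W_r^+}\int_{W_r^+}(1+\|z-z'\|)^{-kd}\,\dint z\,\dint z'\leq c^kr^n\int_0^{cr}(1+t)^{n-1-kd}\,\dint t .$$
Both claims now follow from \eqref{eq:Dp}.
\end{proof}

\subsection{The first chaos}

In this and the next subsection we assume that $v=0$. By \eqref{eq:deg} and \eqref{eq:mean1},
\begin{equation}\label{eq:zero}
\chi(X+Q_E)=0\ \text{ for $\mu$-almost all $x$},\qquad\sum_{l=0}^dp_la_{n-l}=0 .
\end{equation}

\begin{lemma}\label{lem:shell}
Put $\ell_r:=r^{m-1}$ if $m\geq2$ and $\ell_r:=\log r$ if $m=1$. Then
$$\int Y_x\,\chi(C_x\cap W_r)^2\,\mu(\dint x)\leq cr^{n-1}\ell_r .$$
If $m\geq3$, then also $\int|\chi(C_x\cap W_r)|^3\,\mu(\dint x)\leq cr^{n-1}\ell_r^2$.
\end{lemma}

\begin{proof}
Fix the value of $Y_x$. In this proof $\lesssim$ denotes an inequality up to a constant times a power of $Y_x$. Such factors are integrable by assumption. By \eqref{eq:tile} and \eqref{eq:zero},
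$$|\chi(C_x\cap W_r)|\lesssim\sL^m(H\cap S),\qquad S:=\{z:\dist(z,\partial W_r)\leq cY_x\}.$$
We have $\diam(S)\lesssim r$ and $\sL^n(S)\lesssim r^{n-1}$. By convexity of $W_r$, the volume of $S$ inside any ball of radius $t$ is $\lesssim\min\{t^n,t^{n-1}\}$. The affine Blaschke-Petkantschin formula \cite[Theorem 7.2.7]{SW}, applied in $H$ and in $\RR^n$, shows that for $1\leq q\leq m$,
$$\int_{A(n,m)}\sL^m(H\cap S)^{q+1}\,\dint H=c\int_{S^{q+1}}\nabla(z_0,\ldots,z_q)^{-d}\,\dint(z_0,\ldots,z_q),$$
where $\nabla$ is the volume of the simplex spanned by the points. Summing over dyadic $t\lesssim r$ gives, for $z_0\in S$,
$$\int_S\|z_1-z_0\|^{-d}\,\dint z_1\lesssim\sum_t\min\{t^m,t^{m-1}\}\lesssim\ell_r .$$
With $q=1$ this proves the first bound. Next, let $L$ be the line through $z_0,z_1\in S$. The points of $S$ within distance $t$ of $L$ are covered by $\lesssim r/t$ balls of radius $2t$. Hence, for $m\geq3$,
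$$\int_S\dist(z_2,L)^{-d}\,\dint z_2\lesssim r\sum_t\min\{t^{m-1},t^{m-2}\}\lesssim r^{m-1}.$$
With $q=2$ this proves the second bound.
\end{proof}

At $\sH^{n-1}$-almost every $z\in\partial W$ the outer unit normal $u(z)$ is unique; such points are called regular. For $x$ satisfying \eqref{eq:zero} we define
\begin{equation}\label{eq:g1}
g_1(x):=\int_{H\cap\partial W}\frac{b(X+Q_E,u(z))}{\|\Pi_Eu(z)\|}\,\sH^{m-1}(\dint z),\qquad b(A,u):=\int_\RR\chi\big(A\cap\{z:z\cdot u\leq s\}\big)\,\dint s .
\end{equation}
For $A=X+Q_E$ the last integrand vanishes for large $|s|$, by \eqref{eq:zero}.

\begin{lemma}\label{lem:g1}
If $m\geq3$, then $r^{1-m}\chi(C_{rx}\cap W_r)\to g_1(x)$ in $L^2(\mu)$.
\end{lemma}

\begin{proof}
The functions on the left vanish outside the set $\{\dist(0,H)\leq cY_x\}$, which has finite measure. The map $x\mapsto rx$ multiplies measures by $r^d$, so they are bounded in $L^3(\mu)$ by Lemma \ref{lem:shell}. It therefore suffices to prove convergence almost everywhere.

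This is clear if $H$ misses $W$. Almost every other flat contains an interior point $o$ of $W$, and by the coarea formula $\sH^{m-1}$-almost all points of $H\cap\partial W$ are regular. Parametrise $rH$ by $rz+t(z-o)$ with $z\in H\cap\partial W$ and $t>-r$. The volume element is
$$(r+t)^{m-1}\,\frac{(z-o)\cdot u(z)}{\|\Pi_Eu(z)\|}\,\dint t\,\sH^{m-1}(\dint z).$$
In these coordinates the integrand of \eqref{eq:tile} for $\chi(C_{rx}\cap W_r)$ is
$$\chi\big((t(z-o)+X+Q_E)\cap r(W-z)\big).$$
It is bounded. As $W$ is convex and contains a ball around $o$, it vanishes by \eqref{eq:zero} once $|t|$ exceeds a number that depends only on $x$ and $o$.

For regular $z$, the sets $r(W-z)$ increase to a set whose closure is the half-space $\{z':z'\cdot u(z)\leq0\}$. Express $Q_E$ through its closed faces and use the continuity of $\chi$. For all but finitely many $t$, the integrand then converges to the same expression with this half-space in place of $r(W-z)$. Dominated convergence and the substitution $s=-t\,(z-o)\cdot u(z)$ give \eqref{eq:g1}.
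\end{proof}

The next lemma shows that the boundary term never cancels, whatever the window.

\begin{lemma}\label{lem:rigid1}
If $m\geq3$, then $g_1\neq0$ in $L^2(\mu)$. Consequently, $\sigma_{r,1}^2\asymp r^{n+m-2}$.
\end{lemma}

\begin{proof}
\emph{Step 1: averaging over the base.} By additivity and \eqref{eq:zero},
$$b(X+Q_E,u)+b(X+Q_E,-u)=T_{u^\perp}\chi(X+Q_E).$$
By Lemma \ref{lem:g1}, $g_1$ does not depend on the choice of the cube, so \eqref{eq:g1} also holds with $-Q_E$. Moreover, $b(-A,u)=b(A,-u)$, and $-X$ has the same law as $X$. Averaging the two formulas and using \eqref{eq:omega}, we find that the mean of $g_1$ given $H$ is
$$\bar g(H)=\frac12\int_{H\cap\partial W}\frac{\omega(E,u(z))}{\|\Pi_Eu(z)\|}\,\sH^{m-1}(\dint z).$$
Suppose that $\bar g=0$ almost everywhere. We derive a contradiction.

Put $c_l:=p_la_{n-1-l}$ for $0\leq l\leq d$. If all $c_l$ were zero, then \eqref{eq:zero} would also give $a_n=0$, contrary to Lemma \ref{lem:coeff}. If only $c_0$ is non-zero, then $\omega$ is a non-zero constant, and $\bar g(H)\neq0$ whenever $H$ meets the interior of $W$. So we may assume that $c_l\neq0$ for some $l\geq1$.

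\emph{Step 2: the spherical harmonics of $\omega(E,\cdot)$.} Write $(a)_k$ for the rising factorial and $q(\zeta):=\sum_j\zeta_j^2$ for $\zeta\in\CC^n$. The moments of the beta distribution give
$$\EE\,q(\Pi_{L_l}\zeta)^k=\frac{(l/2)_k}{(d/2)_k}\,q(\Pi_{E^\perp}\zeta)^k,\qquad\int_{\SS^{n-1}\cap M}(\zeta\cdot e)^{2k}\,\dint e=\frac{(1/2)_k}{(j/2)_k}\,q(\Pi_M\zeta)^k,$$
where $M$ is a $j$-dimensional subspace and $\dint e$ is normalised. These identities hold for real $\zeta$ and hence, being polynomial, for complex $\zeta$. Furthermore, $\|\Pi_Mu\|=b_j\int_{\SS^{n-1}\cap M}|u\cdot e|\,\dint e$ with $b_j>0$.

Choose $\zeta=e_1+\sqrt{-1}\,e_2$ with unit vectors $e_1\in E^\perp$ and $e_2\in E$. Then $q(\zeta)=0$, so $u\mapsto(\zeta\cdot u)^{2k}$ is a spherical harmonic of degree $2k$, and $q(\Pi_{L_l^\perp}\zeta)=-q(\Pi_{L_l}\zeta)$. The cosine transform multiplies the harmonics of degree $2k$ by a number $\lambda_k\neq0$, see \cite[Section 3.4]{Gr}. Combining these facts,
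$$\int_{\SS^{n-1}}\omega(E,u)(\zeta\cdot u)^{2k}\,\dint u=(-1)^k\lambda_k\frac{(1/2)_k}{(d/2)_k}\sum_{l=1}^dc_l\,b_{n-l}\frac{(l/2)_k}{((n-l)/2)_k},\qquad k\geq1 .$$
The last fraction is of order $k^{l-n/2}$ as $k\to\infty$, so the largest $l$ with $c_l\neq0$ dominates. Hence $\omega(E,\cdot)$ has a non-zero component of degree $2k$ for all large $k$.

\emph{Step 3: $W$ has a regular exposed point.} Let $\nu_W$ be the surface area measure of $W$. Integrate $\bar g$ over the flats parallel to $E$. By the coarea formula, $\int\omega(E,u)\,\nu_W(\dint u)=0$ for almost all $E$, and by continuity for all $E$.

The continuous functions annihilated by all rotations of $\nu_W$ form a closed, rotation invariant space, and this space contains $\omega(E,\cdot)$. By Step 2 and irreducibility, it contains all spherical harmonics of degree $2k$ for all large $k$. Thus the even part of $\nu_W$ has a polynomial density, and $\nu_W$ is absolutely continuous. For Lebesgue almost every direction the support set of $W$ is a single point \cite[Section 2.2]{Sc}. The same is then true for $\nu_W$-almost every direction. So there is a regular point $z_0\in\partial W$ such that the support set in direction $u_0:=u(z_0)$ is $\{z_0\}$.

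\emph{Step 4: flats near $z_0$.} By the beta moments above,
$$\omega(E,u)=\sum_{l=0}^dc_l\;{}_2F_1\big(-\tfrac12,\tfrac l2;\tfrac d2;1-t\big),\qquad t=\|\Pi_Eu\|^2 .$$
This function of $t$ is analytic on $(0,1)$, and by Step 2 it is not identically zero. Near $t=0$ it has the form $f_0(t)+\sqrt t\,f_1(t)+\log(t)f_2(t)$ with analytic $f_0,f_1,f_2$, see \cite[15.3.6 and 15.3.11]{AS}. Its first non-zero term dominates. So for some $\delta>0$, $\omega(E,u)$ has a constant non-zero sign on $\{0<\|\Pi_Eu\|<2\delta\}$.

The caps $\{z\in W:(z_0-z)\cdot u_0<\varepsilon\}$ shrink to $z_0$ as $\varepsilon\to0$. Since $z_0$ is regular, we can fix a cap on which all outer unit normals are within $\delta$ of $u_0$. Consider the flats that meet the interior of $W$, meet $W$ only in this cap, and satisfy $\|\Pi_Eu_0\|<\delta$. They form a non-empty open set, on which $\bar g\neq0$. This is the desired contradiction.

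The last claim follows from Lemma \ref{lem:g1}, since $\sigma_{r,1}^2=r^d\int\chi(C_{rx}\cap W_r)^2\,\mu(\dint x)$.
\end{proof}

\subsection{The second chaos}

Let $d\leq2$ and $m\geq d$, and abbreviate $\Delta:=[E_1^\perp,E_2^\perp]$.

\begin{lemma}\label{lem:rigid2}
There is a pair $(E_1,E_2)$ with $\Delta=0$ and $J(E_1,E_2)\neq0$. If $n=2d$, it can be chosen such that, near this pair, $\Delta$ is the absolute value of a smooth function with non-zero gradient.
\end{lemma}

\begin{proof}
Let $d=1$. By \eqref{eq:zero}, $a_np_0+a_{n-1}=0$, so $a_{n-1}\neq0$ by Lemma \ref{lem:coeff}. Therefore $J(E,E)=a_np_0^2+2a_{n-1}p_0=a_{n-1}p_0\neq0$. For $n=2$, $\Delta$ is the absolute sine of the angle between the two lines.

Let $d=2$. For $\alpha\in(0,\pi/2]$ take $E_1^\perp=\operatorname{span}(e_1,e_2)$ and $E_2^\perp=\operatorname{span}(e_1,e_2\cos\alpha+e_3\sin\alpha)$, where $(e_j)$ is the standard basis. Then $\Delta=0$ and
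$$J=a_np_0^2+2a_{n-1}p_0p_1+a_{n-2}\big(2p_0+p_1^2\kappa(\alpha)\big)+\frac4\pi a_{n-3}p_1\sin\alpha .$$
Here, with independent uniform angles $\xi$ and $\xi'$,
$$\kappa(\alpha):=\EE\sqrt{1-(\cos\xi\cos\xi'+\sin\xi\sin\xi'\cos\alpha)^2}.$$
The square root is $1$-Lipschitz in $\alpha$, and almost surely its derivative at $0$ vanishes. Hence $\kappa(\alpha)=\kappa(0)+o(\alpha)$. Moreover, $\kappa(\pi/2)>\EE|\sin\xi|=\kappa(0)$. So $1$, $\kappa(\alpha)$ and $\sin\alpha$ are linearly independent.

If $J$ vanished for all $\alpha$, we would get $a_{n-3}=a_{n-2}=0$ and $a_np_0+2a_{n-1}p_1=0$. Then \eqref{eq:zero} would read $a_np_0+a_{n-1}p_1=0$, and so $a_{n-1}=a_n=0$. This contradicts Lemma \ref{lem:coeff}.

Finally, for $n=4$, $\Delta$ is the absolute value of a determinant. Replacing $e_1$ by $e_1\cos t+e_4\sin t$ in $E_2^\perp$ gives $\Delta=|\sin t|\sin\alpha$, so its gradient does not vanish.
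\end{proof}

\begin{lemma}\label{lem:g2}
\begin{itemize}
\item[(i)] If $m=d$, then $\sigma_{r,2}^2\geq cr^n\log r$ for large $r$.
\item[(ii)] If $m>d$, then $r^{2d-n}\chi(C_{rx_1}\cap C_{rx_2}\cap W_r)\to g_2(x_1,x_2)$ in $L^2(\mu^2)$, and $g_2\neq0$. Consequently, $\sigma_{r,2}^2\asymp r^{2m}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $J_t$ be defined as $J$, with $p_l$ replaced by $\EE[V_{d-l}(\Xi)\one\{Y\leq t\}]$. Then \eqref{eq:J} holds with $J_t$ if the expectation is restricted to $Y_{x_1},Y_{x_2}\leq t$. Fix $t$ so large that $|J_t|\geq c$ on a neighbourhood $U$ of the pair from Lemma \ref{lem:rigid2}.

For $\Delta>0$, the axes meet in a single point $z$, and $C_{x_1}\cap C_{x_2}=z+K$ with $K=(X_1+E_1)\cap(X_2+E_2)$. The two translations are distributed as $\Delta\,\dint z$. If $Y_{x_1},Y_{x_2}\leq t$, then $K\subset(c/\Delta)\BB^n$. So there is a constant $c_0$ such that, for $\Delta\geq c_0/r$, the points $z$ with $z+K\subset W_r$ have volume at least $cr^n$. For these points the kernel \eqref{eq:kernel} equals $-\chi(K)=-\psi(K)$. By Jensen's inequality,
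$$\sigma_{r,2}^2\geq cr^n\int_U\one\{\Delta\geq c_0/r\}\,\frac{J_t^2}{\Delta}\,\dint(E_1,E_2)\geq cr^n\log r,$$
where the last step uses the second statement of Lemma \ref{lem:rigid2}.

(ii) Fix $E_1,E_2,X_1,X_2$ with $\Delta>0$. Apply \eqref{eq:tile} to the cylinder $C_{rx_1}\cap C_{rx_2}$, whose axis $r(H_1\cap H_2)$ has dimension $n-2d$. This gives the asserted convergence whenever $H_1\cap H_2$ meets the interior of $W$ or misses $W$, hence for almost all pairs of translations. As functions of the translations, the rescaled kernels are uniformly bounded and have uniformly bounded support. So they converge in $L^2$ with respect to the translations.

The base of $C_{x_1}^+\cap C_{x_2}^+$ has volume $Y_{x_1}Y_{x_2}/\Delta$, so that $h(x_1,x_2)\leq cr^{n-2d}Y_{x_1}Y_{x_2}/\Delta$. The integral of $h(x_1,x_2)$ over both translations is at most $cr^nY_{x_1}Y_{x_2}$. By \eqref{eq:Dp}, the squared $L^2$-norms just considered are therefore at most $c(Y_{x_1}Y_{x_2})^2/\Delta$.

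This bound is integrable. Indeed, the volume spanned by $2d$ independent standard Gaussian vectors in $\RR^n$ is a product of independent chi variables with $n,\ldots,n-2d+1$ degrees of freedom. Since $n-2d+1\geq2$, its reciprocal is integrable. The same volume is also distributed as $\Delta$ times an independent positive factor, so $1/\Delta$ is integrable. Dominated convergence now gives convergence in $L^2(\mu^2)$.

By Lemma \ref{lem:rigid2}, $J\neq0$ on a non-empty open set, so $g_2\neq0$ by \eqref{eq:J}. Finally, rescaling gives $\sigma_{r,2}^2\sim\frac12r^{2d+2(n-2d)}\|g_2\|^2=\frac12r^{2m}\|g_2\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Iso}}

If $v>0$, then $\sigma_r^2\asymp r^{n+m}$, and (i) is contained in Theorem \ref{thm:Geometric} (i). So let $v=0$.

In each line of the table we have $r^{n-1}\ell_r+\rho_r\leq c\tau_r$. Hence $\sigma_r^2\leq c\tau_r$ by Lemmas \ref{lem:higher} and \ref{lem:shell}. The matching lower bounds for the four lines are given, in this order, by Lemma \ref{lem:rigid1}, Lemma \ref{lem:coeff}, Lemma \ref{lem:g2} (i) and Lemma \ref{lem:g2} (ii). This proves (ii).

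By Lemmas \ref{lem:tilt}, \ref{lem:higher} and \ref{lem:shell},
$$\Lambda_r\leq c(r^{n-1}\ell_r+\rho_r)\leq c\tau_r\leq c\sigma_r^2$$
for large $r$. So (i) follows from Lemma \ref{lem:Lambda}.

For (iii), let $I_k^{(r)}$ denote the multiple integrals with respect to the image of $\eta$ under $x\mapsto r^{-1}x$. This image is a Poisson process with intensity measure $r^d\mu$. By Lemma \ref{lem:higher}, the chaoses of order at least three have variance $o(r^{2m})$. For $d=1$ the same is true of the first chaos, by Lemma \ref{lem:shell}. Thus \eqref{eq:chaos}, \eqref{eq:kernel} and Lemmas \ref{lem:g1} and \ref{lem:g2} (ii) show that
$$r^{-m}(F_r-\EE F_r)-\Big(\one\{d=2\}\,r^{-d/2}I_1^{(r)}(g_1)-\tfrac12r^{-d}I_2^{(r)}(g_2)\Big)\longrightarrow0\quad\text{in }L^2(\PP).$$
In particular, the variances converge.

As in \cite{DyM}, the pair $(r^{-d/2}I_1^{(r)}(g_1),r^{-d}I_2^{(r)}(g_2))$ converges in distribution to $(\cI_1(g_1),\cI_2(g_2))$. For step functions vanishing on the diagonal this is the central limit theorem for independent Poisson variables. Such functions are dense, and both sides satisfy the same isometry, so the convergence extends to all square integrable kernels.

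Since $g_2\neq0$, the spectral decomposition of $g_2$ shows that the limit is the sum of a variable $\lambda N^2+\lambda'N$ with $\lambda\neq0$ and an independent variable. By Cram\'er's decomposition theorem it is not Gaussian. The final assertion of the theorem follows from (i) -- (iii).\qed

\subsection{Proof of Proposition \ref{prop:Exist}}

By \eqref{eq:chi}, the density of $V_i$ is $-a_n=-\langle\chi\rangle$. Since $T$ is proportional to $\gamma$, we have $\gamma\,\partial_\gamma\chi=-T\chi$. For a deterministic base, $\psi(C_x)$ is a constant, and Lemma \ref{lem:T} (i) shows that it equals $\gamma^{-1}\langle T\chi\rangle=-\partial_\gamma a_n$. The equivalence now follows from \eqref{eq:deg}.

Finally, $a_n$ is $e^{-\gamma p_0}$ times a polynomial in $\gamma$. It vanishes at $\gamma=0$ because $i<n$, and it tends to zero as $\gamma\to\infty$. Rolle's theorem provides a critical point.\qed

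\end{document}
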